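\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,cite,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title[Energy equality for compressible flows]{Energy equality in compressible viscous fluids under an integrability condition on the density alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

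\begin{document}

\begin{abstract}
We consider weak solutions of the three-dimensional isentropic Navier--Stokes equations with pressure $\rho^\ga$ in a bounded Lipschitz domain. We prove that the energy equality holds at every time if $\rho\in L^q_{t,x}$, $q=\max\{2\ga,18/7\}$. For $\ga\ge 9/7$ this says only that the pressure is square integrable, and for every $\ga>1$ it covers all bounded densities. Vacuum is allowed, the density need not have any regularity, and nothing is asked of the velocity beyond the energy class. The proof renormalizes the momentum equation by means of a density-weighted elliptic regularization and its adjoint.
\end{abstract}

\maketitle

\section{Introduction}

A viscous gas enclosed by rigid walls should lose mechanical energy through friction and in no other way. We ask when this is true of weak solutions to the three-dimensional isentropic Navier--Stokes system
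\begin{equation}\label{NS}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)+\na P=\dv\mathbb S,
\qquad \mathbb S=\mu\na u+(\mu+\lambda)(\dv u)I.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho\ge0$ and the velocity $u$. The pressure is $P=\rho^\ga$ with $\ga>1$, and the viscosities are constants with $\mu>0$ and $2\mu+3\lambda\ge0$. The gas occupies a bounded domain $\om\subset\R^3$, and we prescribe
\begin{equation}\label{data}
u|_{\p\om}=0,\qquad (\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),
\end{equation}
where $\rho_0^\ga$ and $\rho_0|u_0|^2$ are integrable. We write $Q=(0,T)\times\om$. Smooth solutions obey
\begin{equation}\label{energy}
\begin{split}
\int_\om\Big(\frac12\rho|u|^2+\frac{\rho^\ga}{\ga-1}\Big)(t)\,dx
&+\int_0^t\!\!\int_\om\big(\mu|\na u|^2+(\mu+\lambda)(\dv u)^2\big)\,dx\,ds\\
&=\int_\om\Big(\frac12\rho_0|u_0|^2+\frac{\rho_0^\ga}{\ga-1}\Big)dx.
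\end{split}
\end{equation}
Global solutions for large data were constructed by P.-L. Lions \cite{Lions2} for $\ga\ge9/5$ and by Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP} for $\ga>3/2$. The recent preprint \cite{HPZ} treats $\ga>4/3$ on the torus. These constructions give \eqref{energy} only as an inequality. We work in the following larger class.

\begin{definition}\label{def}
A pair $(\rho,u)$ with $\rho\ge0$ is a weak solution on $[0,T]$ if it satisfies \eqref{NS}, with the initial data in \eqref{data}, in $\mathcal D'([0,T)\times\om)$, and
\begin{equation}\label{class}
\rho^\ga,\ \rho|u|^2\in L^\infty(0,T;L^1(\om)),\qquad u\in L^2(0,T;H^1_0(\om)).
\end{equation}
\end{definition}

Neither the energy inequality nor the renormalized continuity equation is part of this definition. Values at individual times refer to the weakly continuous representatives of $\rho$ and $\rho u$; see Section \ref{sub:notation}.

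For incompressible fluids of constant density, the classical sufficient condition for the energy equality is that of J.-L. Lions \cite{JLL}, $u\in L^4_{t,x}$. Shinbrot \cite{Shinbrot} gave the family $u\in L^p_tL^r_x$, $\frac1p+\frac1r\le\frac12$, $r\ge4$. A criterion of another kind is due to Kukavica \cite{Kukavica}, who assumed square integrability of the pressure.

The compressible theory has followed Lions and Shinbrot. On the torus, Yu \cite{Yu} proved \eqref{energy} for bounded densities with $\sqrt\rho\in L^\infty_tH^1_x$ under an $L^p_tL^r_x$ condition on $u$. Nguyen--Nguyen--Tang \cite{NNT} reached $u\in L^4_{t,x}$ for densities that are bounded above and away from zero and satisfy a further condition, which was removed by Wang--Ye \cite{WY}. When vacuum is present, Ye--Wang--Wei \cite{YWW} obtained the $L^4_{t,x}$ criterion for bounded densities with $\na\sqrt\rho\in L^4_{t,x}$. Ye--Wang--Yu \cite{YWY} allowed unbounded densities in exchange for more integrability of $u$ or $\na u$. Criteria of Onsager type that admit vacuum are given in \cite{ADSW}.

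Our starting point is the theorem of Chen--Liang--Wang--Xu \cite{CLWX} for flows with walls. In a bounded $C^1$ domain they proved \eqref{energy} under the four assumptions
\begin{equation}\label{CLWX}
\rho\in L^\infty(Q),\qquad \na\sqrt\rho\in L^\infty_tL^2_x,\qquad u\in L^4_tL^6_x,\qquad u_0\in L^{q_0},\ q_0>3.
\end{equation}
The strongest refinement of this theorem known to us is that of Chen--Zhang--Zhang--Zheng \cite{CZZZ}. They assume $\rho\in L^\infty(Q)$, $\na\sqrt\rho\in L^\infty_tL^{3/2}_x$, a condition of Lions--Shinbrot type on $u$, and $u_0\in L^6$.

Each of these compressible results requires more of the velocity than \eqref{class}. We show that no such requirement is needed. The last three assumptions in \eqref{CLWX} can be deleted, and the first can be replaced by a finite Lebesgue exponent.

\subsection{Methodology}

A condition such as $u\in L^4_{t,x}$ appears when the momentum equation is tested with a mollification of $u$. We change both the quantity to be balanced and the way it is regularized.

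\medskip
\noindent{\it Renormalization in the velocity.} If $P\in L^2(Q)$, then the whole stress $\mathbb S-PI$ lies in $L^2(Q)$. We regard the momentum equation as a transport equation with a source in $L^2_tH^{-1}_x$, and derive the balance of $\rho\beta(u)$ for compactly supported $\beta$. Renormalization goes back to DiPerna--Lions \cite{DL}. For constant density, the use of an $L^2$ pressure is Kukavica's idea \cite{Kukavica}, and Demmel--Wiedemann \cite{DW} have combined it with renormalization for an anisotropic system. Solutions renormalized in the velocity were used by Lacroix-Violet--Vasseur \cite{LV} for degenerate viscosities, where $\na\sqrt\rho$ is controlled. Our difficulty is that $\rho$ has no regularity, no upper bound and no positive lower bound.

\medskip
\noindent{\it Elliptic regularization.} Away from vacuum, the Favre average $(\rho u)^\ep/\rho^\ep$ is a good substitute for $u$ \cite{LS1,NNT}. With vacuum it need not stay bounded in $H^1$. We use instead, up to weights and lower order terms, the solution of
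\[
\rho^\ep v-\ep\Delta v=(\rho u)^\ep .
\]
The equations of motion give the time derivative of $v$. A minimization property gives its convergence in $L^2_tH^1_x$.

\medskip
\noindent{\it Test functions.} The momentum equation is tested with the solution of the adjoint problem $\rho^\ep\xi-\ep\Delta\xi=\rho^\ep\beta'(v)$. By the classical stress tensor identity for the Dirichlet integral, the convective terms reduce to an expression of size $\ep|\na\xi||\na v|^2$. If $\rho^\ep\le C/\ep$, the maximum principle bounds $\ep|\na\xi|$, and this expression vanishes in the limit.

\medskip
\noindent{\it Large densities.} To enforce the bound $C/\ep$ we multiply $\rho^\ep$ by a weight whose space-time gradient tends to zero in $L^2$. This is related to the removal of small singular sets in \cite{LS2}, and to the use of weights that discount bad regions in \cite{BJ}. The exponent $18/7$ is needed only to construct the weight and to prove the accompanying commutator estimate.

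\medskip
\noindent{\it The boundary.} From \cite{CLWX} we take the device of a boundary cut-off that is independent of $\ep$ and is removed by Hardy's inequality. We remove it while $\beta$ still has compact support, so no cubic flux has to be estimated near the wall.

\subsection{Main results}

\begin{theorem}\label{t1}
Let $\om\subset\R^3$ be a bounded Lipschitz domain, let $\ga>1$, and let $(\rho,u)$ be a weak solution in the sense of Definition \ref{def}. Suppose that
\begin{equation}\label{hyp}
\rho\in L^q(Q),\qquad q=\max\Big\{2\ga,\frac{18}7\Big\}.
\end{equation}
Then \eqref{energy} holds for every $t\in[0,T]$, and
\begin{equation}\label{cont}
\rho\in C([0,T];L^\ga(\om)),\qquad \sqrt\rho\,u\in C([0,T];L^2(\om)).
\end{equation}
If in addition $\rho\in L^4(Q)$, then $\mathcal H=\frac12\rho|u|^2+\frac{\rho^\ga}{\ga-1}$ satisfies
\begin{equation}\label{local}
\p_t\mathcal H+\dv\big((\mathcal H+P)u-\mathbb S^{\mathsf T}u\big)+\mathbb S:\na u=0\quad\text{in }\mathcal D'(Q).
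\end{equation}
In particular, all these conclusions hold for every weak solution with bounded density.
\end{theorem}

Theorem \ref{t1} rests on a chain rule in which the form of the stress plays no role. We write $\beta'$ and $\beta''$ for the gradient and the Hessian of $\beta$.

\begin{theorem}\label{t2}
Let $\om\subset\R^3$ be open and bounded. Let $\rho\ge0$ and $u$ satisfy \eqref{class} for some $\ga>1$. Suppose that $\rho\in L^{18/7}(Q)$, that $F\in L^2(Q;\R^{3\times3})$, and that
\begin{equation}\label{sys}
\p_t\rho+\dv(\rho u)=0,\qquad \p_t(\rho u)+\dv(\rho u\otimes u)=\dv F\qquad\text{in }\mathcal D'(Q).
\end{equation}
Then for all $\beta\in C_c^\infty(\R^3)$ with $\beta'(0)=0$, all $\theta\in C_c^\infty(\om)$ and all $0\le s<t\le T$,
\begin{equation}\label{ren}
\Big[\int_\om\theta\rho\beta(u)\Big]_s^t
=\int_s^t\!\!\int_\om\Big(\rho\beta(u)\,u\cdot\na\theta-F:\na\big(\theta\beta'(u)\big)\Big).
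\end{equation}
If $\om$ is Lipschitz, then also
\begin{equation}\label{kin}
\Big[\frac12\int_\om\rho|u|^2\Big]_s^t=-\int_s^t\!\!\int_\om F:\na u .
\end{equation}
\end{theorem}

\begin{remark}
For $\ga\ge9/7$, condition \eqref{hyp} is exactly $P\in L^2(Q)$, the condition that makes the work $P\dv u$ integrable by the Cauchy--Schwarz inequality. This range contains those of \cite{Lions2,FNP,HPZ}, as well as the values $5/3$ and $7/5$ of monatomic and diatomic gases. For $1<\ga<9/7$ we do not know whether $P\in L^2(Q)$ suffices.
\end{remark}

\begin{remark}
The proof of \eqref{ren} uses the boundary condition only to extend $u$ to a compactly supported element of $L^2(0,T;H^1(\R^3))$, and any such extension will do. Applying \eqref{ren} in balls and using a partition of unity, one obtains both theorems on $\mathbb T^3$. Thus, for \eqref{NS} in three dimensions, Theorem \ref{t1} contains all the criteria quoted above that assume a bounded density. We do not claim that it contains every case of \cite{YWY}.
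\end{remark}

\begin{remark}
Theorem \ref{t1} is still conditional: the pressure estimate of the Lions--Feireisl theory gives the exponent $\frac53\ga-1$, which is less than $2\ga$. Also, a bound on the density is not enough outside the class \eqref{class}. Huang--Zhou \cite{HZ} construct distributional solutions on $\mathbb T^3$ with $\frac34\le\rho\le\frac54$ that leave the homogeneous rest state.
\end{remark}

Section \ref{sec:prelim} contains the weight, the commutator estimate and the two elliptic problems. The theorems are proved in Section \ref{sec:proof}. The Appendix records a consequence for incompressible fluids of variable density.

\section{Preliminaries}\label{sec:prelim}

Throughout this section $(\rho,u,F)$ satisfies the hypotheses of Theorem \ref{t2}.

\subsection{Notation and the continuity equation}\label{sub:notation}

We extend $\rho$, $u$ and $F$ by zero outside $[0,T]\times\om$, and put
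\[
m=\rho u,\qquad X=L^2(0,T;H^1(\R^3;\R^3)).
\]
The norm of $L^p((0,T)\times\R^3)$ is $\|\cdot\|_p$, and a spatial integral with no domain is taken over $\R^3$. Repeated indices are summed, $(\na u)_{ij}=\p_ju_i$, and $(\dv F)_i=\p_jF_{ij}$. We write $f^\ep=\eta_\ep*f$ for mollification \emph{in space only}, with a standard kernel $\eta_\ep\ge0$ supported in $B(0,\ep)$. We shall often use the following form of dominated convergence:
\begin{equation}\label{DC}
\begin{gathered}
\text{if $f_\ep$ converges in $L^1$, $|g_\ep|\le C$ and $g_\ep\to0$ in measure,}\\
\text{then $f_\ep g_\ep\to0$ in $L^1$.}
\end{gathered}
\end{equation}

By \eqref{class} and \eqref{sys}, $\rho$ and $m$ have representatives that are weakly continuous on $[0,T]$ with values in $L^\ga$ and $L^{2\ga/(\ga+1)}$ respectively. We always use these. For each $f\in C_c^\infty(\R^3;\R^3)$, weak continuity gives
\[
\int\big(2m(t)\cdot f-\rho(t)|f|^2\big)\le\big\|\rho|u|^2\big\|_{L^\infty_tL^1_x}\quad\text{for every }t\in[0,T].
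\]
By the Riesz theorem, $m(t)=\rho(t)u(t)$ for a unique $u(t)\in L^2(\rho(t)dx)$. For almost every $t$ this is the given velocity on $\{\rho(t)>0\}$. In this way $\sqrt\rho\,u$, $\rho|u|^2$ and $\rho\beta(u)$ are defined at every time.

Fix a compact set $K\subset\om$. We always assume that $\ep<\min\{\frac18,T,\frac12\dist(K,\p\om)\}$. On a neighborhood of $K$ we then have
\begin{equation}\label{moll}
\p_t\rho^\ep+\dv m^\ep=0,\qquad \p_tm^\ep+\p_j(\rho u_ju)^\ep=\dv F^\ep .
\end{equation}

The first lemma is the theorem of DiPerna--Lions \cite{DL}, in a form valid at every time.

\begin{lemma}\label{l:DL}
Let $1\le a\le\ga$ and $\rho\in L^{2a}(Q)$. Let $b\in C^1([0,\infty))$ satisfy $|b'(r)|\le C(1+r^{a-1})$. Then for $\theta\in C_c^\infty(\om)$ and $0\le s<t\le T$,
\begin{equation}\label{DL}
\Big[\int_\om\theta\, b(\rho)\Big]_s^t=\int_s^t\!\!\int_\om\Big(b(\rho)\,u\cdot\na\theta-\theta\big(\rho b'(\rho)-b(\rho)\big)\dv u\Big).
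\end{equation}
\end{lemma}

\begin{proof}
Near $\supp\theta$ we have $\p_t\rho^\ep+\dv(\rho^\ep u)=c_\ep$, where $c_\ep=\dv(\rho^\ep u)-\dv(\rho u)^\ep$. The commutator lemma \cite[Lemma 2.3]{Lions1} says that, at almost every time,
\[
\|c_\ep\|_{L^{2a/(a+1)}}\le C\|\rho\|_{L^{2a}}\|u\|_{H^1}\quad\text{and}\quad c_\ep\to0\ \text{ in }L^{2a/(a+1)}.
\]
Hence $c_\ep\to0$ in $L^{2a/(a+1)}(Q)$, while $b'(\rho^\ep)$ is bounded in the dual space. Multiply the equation by $\theta b'(\rho^\ep)$, integrate, and let $\ep\to0$. The functions $b(\rho^\ep)$ and $\rho^\ep b'(\rho^\ep)$ converge in $L^2(Q)$. The endpoint terms converge because $\rho^\ep(\tau)\to\rho(\tau)$ in $L^a$ for every $\tau$.
\end{proof}

\subsection{A weight adapted to the solution}

Set
\[
G=\rho^{18/7}+\rho|u|^{11/4}+|\na u|^2 .
\]
H\"older's inequality gives
\[
\int\rho|u|^{11/4}\le\Big(\int\rho|u|^2\Big)^{11/20}\Big(\int\rho^{18/7}\Big)^{7/40}\big(\|u\|_{L^6}^2\big)^{33/40}.
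\]
The right-hand side is integrable in time, so $G\in L^1(\R^4)$. We also have the pointwise bounds
\begin{equation}\label{G}
\rho^2|u|=\big(\rho^{18/7}\big)^{7/11}\big(\rho|u|^{11/4}\big)^{4/11}\le G,\qquad \rho^{9/7}|\na u|\le G .
\end{equation}
With $\omega(t,x)=\exp\big(-\sqrt{1+t^2+|x|^2}\,\big)$, define the smooth functions
\begin{gather*}
W(t,x)=\frac1{\ep^2}\int_{\R^4}\omega\Big(\frac{t-\tau}\ep,\frac{x-y}\ep\Big)G(\tau,y)\,dy\,d\tau,\\
\chi=\frac1{1+W},\qquad \kappa=\frac{1-\chi}\ep .
\end{gather*}
Their dependence on $\ep$ is left implicit. Constants $C$ never depend on $\ep$.

\begin{lemma}\label{l:weight}
We have $0<\chi\le1$, $0\le\kappa\le1/\ep$ and $|\na_{t,x}\chi|\le\kappa\chi$. As $\ep\to0$,
\begin{equation}\label{weight}
\|\kappa\|_2\to0,\qquad \sup_t\|1-\chi(t)\|_{L^1(\R^3)}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $|\na_{t,x}\omega|\le\omega$, we have $|\na_{t,x}W|\le W/\ep$. Hence $|\na_{t,x}\chi|\le\ep^{-1}W(1+W)^{-2}=\kappa\chi$.

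Next, $1-\chi\le\min\{1,W\}$ and $\|W(t)\|_{L^1(\R^3)}\le C\ep\|G\|_1$, which gives the second limit. For the first, write $G=G_1+G_2$ with $G_1=\min\{G,N\}\in L^2$, and split $W=W_1+W_2$ accordingly. Then $\min\{1,W\}^2\le2W_1^2+2W_2$, so Young's convolution inequality yields
\[
\|\kappa\|_2^2\le C\ep^2\|G_1\|_2^2+C\|G_2\|_1 .
\]
Let $\ep\to0$ and then $N\to\infty$.
\end{proof}

Although $W$ is an average in time, it controls the density at each instant.

\begin{lemma}\label{l:density}
Let $H=\ep^{-7/3}$. For every $(t,x)\in[0,T]\times K$,
\begin{equation}\label{density}
\chi(t,x)\int_{B(x,\ep)}\big(\rho\min\{\rho,H\}^{1/2}\big)(t,y)\,dy\le C\ep^{3/2},
\qquad (\chi\rho^\ep)(t,x)\le\frac C\ep .
\end{equation}
\end{lemma}

\begin{proof}
Note that $H\ge8/\ep$. Let
\[
b(r)=\int_0^r\big(\min\{\tau,H\}^{1/2}-\ep^{-1/2}\big)_+\,d\tau .
\]
This is a convex $C^1$ function with bounded derivative. It vanishes on $[0,1/\ep]$, and $rb'(r)-b(r)$ is constant for $r\ge H$. Therefore
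\begin{gather*}
0\le b(r)\le r^{3/2}\one_{\{r>1/\ep\}}\le\ep^{1/2}r^2\one_{\{r>1\}},\\
0\le rb'(r)-b(r)\le\min\{r,H\}^{3/2}\le H^{3/14}r^{9/7}=\ep^{-1/2}r^{9/7}.
\end{gather*}
Choose $\theta\in C_c^\infty(B(x,2\ep))$ with $0\le\theta\le1$, $\theta=1$ on $B(x,\ep)$ and $|\na\theta|\le C/\ep$. Choose an interval $J\subset[0,T]$ of length $\ep$ that contains $t$. Apply \eqref{DL}, with $a=1$, between $t$ and $s\in J$, and average over $s$. By \eqref{G},
\begin{align*}
\int_{B(x,\ep)}b(\rho(t))
&\le C\int_J\int_{B(x,2\ep)}\Big(\frac{b(\rho)(1+|u|)}\ep+\big(\rho b'(\rho)-b(\rho)\big)|\na u|\Big)\\
&\le C\ep^{-1/2}\int_J\int_{B(x,2\ep)}G\ \le\ C\ep^{3/2}W(t,x).
\end{align*}
For $r\ge8/\ep$ we have $b(r)\ge\frac r2b'(\frac r2)\ge\frac r4\min\{\frac r2,H\}^{1/2}$. Thus
\[
r\min\{r,H\}^{1/2}\le C\big(b(r)+\ep^{-3/2}\big)\quad\text{for all }r\ge0,
\]
and the first bound in \eqref{density} follows. The second follows from the first, because $r\le\ep^{-1}+\ep^{1/2}r\min\{r,H\}^{1/2}$ and $\eta_\ep\le C\ep^{-3}$.
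\end{proof}

\subsection{Commutator estimate}

For a vector field $f$ define, at each time,
\begin{equation}\label{Edef}
\begin{split}
\E[f](x)&=\int\eta_\ep(x-y)\rho(y)|u(y)-f(x)|^2\,dy\\
&=\big((\rho|u|^2)^\ep-2m^\ep\cdot f+\rho^\ep|f|^2\big)(x).
\end{split}
\end{equation}
This quantity will dominate all the commutators in Section \ref{sec:proof}.

\begin{proposition}\label{p:comm}
There are fields $\zeta_\ep\in X$ such that, as $\ep\to0$,
\[
\zeta_\ep\to u\ \text{ in }X,\qquad \int_0^T\!\!\int_K\chi\,\E[\zeta_\ep]=o(\ep).
\]
\end{proposition}

\begin{proof}
Let $M=\ep^{-4/3}$, $\tilde u=u\min\{1,M/|u|\}$ and $\zeta_\ep=\tilde u^\ep$. We have $|\tilde u|\le\min\{|u|,M\}$ and $|\na\tilde u|\le|\na u|$, and $\na\tilde u=\na u$ almost everywhere on $\{|u|\le M\}$. Hence $\tilde u\to u$ and $\zeta_\ep\to u$ in $X$. With $H$ as in Lemma \ref{l:density},
\begin{align*}
\E[\zeta_\ep](x)&\le2\big(\rho|u|^2\one_{\{|u|>M\}}\big)^\ep(x)+8M^2\big(\rho\one_{\{\rho>H\}}\big)^\ep(x)\\
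&\quad+\frac C{\ep^3}\int_{B(x,\ep)}\big(\rho\one_{\{\rho\le H\}}\big)(y)\,|\tilde u(y)-\tilde u^\ep(x)|^2dy
\ =:\ \E_1+\E_2+\E_3 .
\end{align*}
Since $M^{-3/4}=M^2H^{-11/7}=\ep$ and $G\in L^1$,
\[
\|\E_1\|_1+\|\E_2\|_1\le2\ep\iint_{\{|u|>M\}}\rho|u|^{11/4}+8\ep\iint_{\{\rho>H\}}\rho^{18/7}=o(\ep).
\]
The Sobolev--Poincar\'e inequality gives $\|\tilde u-\tilde u^\ep(x)\|_{L^6(B(x,\ep))}\le C\|\na u\|_{L^2(B(x,\ep))}$. By H\"older's inequality, therefore,
\[
\frac{\chi\E_3}\ep\le C\,\chi h_\ep\cdot\frac1{\ep^3}\int_{B(x,\ep)}|\na u|^2,
\qquad h_\ep(t,x)=\frac1\ep\big\|\rho\one_{\{\rho\le H\}}\big\|_{L^{3/2}(B(x,\ep))}.
\]
The averages of $|\na u|^2$ converge in $L^1((0,T)\times\R^3)$. By \eqref{density}, $\chi h_\ep\le C\chi^{1/3}\le C$ on $[0,T]\times K$. Finally $\|h_\ep\|_{3/2}\le C\ep\|\rho\|_{3/2}$, so $h_\ep\to0$ in measure. Now \eqref{DC} gives $\int_0^T\!\int_K\chi\E_3=o(\ep)$.
\end{proof}

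\subsection{Elliptic regularization and its adjoint}\label{sub:elliptic}

Fix $\varphi\in C_c^\infty(\om)$, take $K=\supp\varphi$, and set
\[
\psi=\varphi^2\chi,\qquad \sigma=\psi\rho^\ep,\qquad A=1-\Delta .
\]
By \eqref{density},
\begin{equation}\label{sigma}
0\le\sigma\le C/\ep\quad\text{on }[0,T]\times\R^3 .
\end{equation}
Fix also $\beta\in C_c^\infty(B(0,L))$ with $\beta'(0)=0$.

The momentum carries no information about $u$ in the vacuum, so we center the elliptic problems at two smooth fields. The first, $z$, is the space-time mollification of $u$ at scale $\ep^{1/20}$. It is supported in a fixed compact set, and
\begin{equation}\label{z}
z\to u\ \text{ in }X,\qquad \|z\|_{C^3(\R^4)}\le C\ep^{-1/4}.
\end{equation}
The second is an arbitrary $w\in C_c^\infty(\R^4;\R^3)$, independent of $\ep$. It will be sent to $\beta'(u)$ after the limit $\ep\to0$. Until then, constants may depend on $\varphi$, $\beta$ and $w$.

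For each $t\in[0,T]$, let $v(t)$ and $\xi(t)$ be the solutions in $H^1(\R^3;\R^3)$ of
\begin{align}
\sigma v+\ep A(v-z)&=\psi m^\ep,\label{v}\\
\sigma\xi+\ep A(\xi-w)&=\sigma\beta'(v).\label{xi}
\end{align}
They exist and are unique by the Lax--Milgram theorem. Fix $\ep$ and an integer $k\ge0$. By \eqref{moll}, the functions $\sigma$ and $\psi m^\ep$ belong to $H^1(0,T;H^k(\R^3))$. The operator $\sigma(t)+\ep A:H^{k+2}\to H^k$ has an inverse that is bounded uniformly in $t$. Taking difference quotients in time, we obtain
\[
v\in H^1(0,T;H^k(\R^3)),\qquad \xi\in C([0,T];H^k(\R^3))\qquad\text{for all }k.
\]
This justifies the differentiations and integrations by parts below. We put
\[
e=\E[v].
\]

\begin{lemma}\label{l:v}
As $\ep\to0$,
\begin{equation}\label{v1}
v\to u\ \text{ in }X,\qquad \|\psi e\|_1=o(\ep).
\end{equation}
Moreover, for every $t\in[0,T]$,
\begin{equation}\label{v2}
\ep\|v(t)\|_{L^2}^2\to0,\qquad \int(\sigma\beta(v))(t)\to\int\varphi^2(\rho\beta(u))(t).
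\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Edef}, equation \eqref{v} says that $v(t)$ minimizes the convex functional
\[
\mathcal J_t(f)=\int\psi\,\E[f]+\ep\|f-z(t)\|_{H^1}^2,\qquad f\in H^1(\R^3;\R^3).
\]
Compare with $f=\zeta_\ep(t)$ and integrate in time. Proposition \ref{p:comm} and \eqref{z} give
\[
\|\psi e\|_1+\ep\|v-z\|_X^2\le o(\ep)+\ep\|\zeta_\ep-z\|_X^2=o(\ep),
\]
which proves \eqref{v1}.

Now fix $t$ and $f\in C_c^\infty(\R^3;\R^3)$. At time $t$ we have $\E[f]\to\rho|u-f|^2$ in $L^1$, and $\ep\|f-z(t)\|_{H^1}^2\to0$ by \eqref{z}. Since $\psi\le\varphi^2$,
\[
\limsup_{\ep\to0}\mathcal J_t(v(t))\le\int\varphi^2\rho(t)|u(t)-f|^2 .
\]
Such $f$ are dense in $L^2(\rho(t)dx)$, so $\mathcal J_t(v(t))\to0$. This gives the first limit in \eqref{v2}, and also $\int(\psi e)(t)\to0$. By the Cauchy--Schwarz inequality,
\[
\big|\rho^\ep\beta(v)-(\rho\beta(u))^\ep\big|\le\|\beta'\|_{L^\infty}\sqrt{\rho^\ep e}.
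\]
It follows that $\int\sigma\beta(v)-\int\psi(\rho\beta(u))^\ep\to0$ at time $t$. The last integral tends to $\int\varphi^2\rho\beta(u)$ by \eqref{weight} and \eqref{DC}.
\end{proof}

The field $\beta'(v)$ vanishes where $|v|\ge L$, but $\xi$ does not. Estimate \eqref{xi3} below makes up for this.

\begin{lemma}\label{l:xi}
Let $g=(|v|-L)_+$. Then
\begin{gather}
\limsup_{\ep\to0}\|\xi-\beta'(u)\|_X\le2\|w-\beta'(u)\|_X,\label{xi1}\\
\|\xi\|_\infty+\ep\|\na\xi\|_\infty\le C,\label{xi2}\\
\|\sqrt\sigma\,g\,\xi\|_2^2\le C\ep .\label{xi3}
\end{gather}
\end{lemma}

\begin{proof}
At each time $\xi$ minimizes $\int\sigma|f-\beta'(v)|^2+\ep\|f-w\|_{H^1}^2$ over $f\in H^1$. Since $\beta'(0)=0$, the choice $f=\beta'(v)$ is admissible, and it gives $\|\xi-w\|_X\le\|\beta'(v)-w\|_X$. By \eqref{v1}, the chain rule and \eqref{DC}, we have $\beta'(v)\to\beta'(u)$ in $X$. This proves \eqref{xi1}.

Each component $f$ of $\xi-w$ solves $(\sigma+\ep A)f=\sigma h$, where $|h|\le N:=\|\beta'\|_{L^\infty}+\|w\|_{L^\infty}$. Testing with $(f-N)_+$ and $(-f-N)_+$ shows that $|f|\le N$. The equation and \eqref{sigma} then give $|\Delta f|\le C\ep^{-2}$. The interior gradient estimate for Poisson's equation on balls of radius $\ep$ yields
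\[
\|\na f\|_{L^\infty}\le C\big(\ep^{-1}\|f\|_{L^\infty}+\ep\|\Delta f\|_{L^\infty}\big)\le C/\ep .
\]
This proves \eqref{xi2}.

Finally, test \eqref{xi} with $g^2\xi$. We have $g\beta'(v)=0$, $g\le|v|$ and $|\na g|\le|\na v|$. Using $|\xi|\le C$, we find
\begin{align*}
\int\sigma g^2|\xi|^2+\ep\int g^2\big(|\xi|^2+|\na\xi|^2\big)
&=\ep\int g^2\xi\cdot Aw-2\ep\int g\,\p_jg\;\xi\cdot\p_j\xi\\
&\le C\ep\|v\|_{H^1}^2+\ep\int g^2|\na\xi|^2 .
\end{align*}
Integration in time gives \eqref{xi3}.
\end{proof}

Near the wall we shall need Hardy's inequality.

\begin{lemma}[see \cite{KJF}]\label{l:hardy}
Let $\om$ be a bounded Lipschitz domain and $d(x)=\dist(x,\p\om)$. Then $\|f/d\|_{L^2(\om)}\le C\|f\|_{H^1(\om)}$ for all $f\in H^1_0(\om)$.
\end{lemma}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{sec:proof}

We begin under the hypotheses of Theorem \ref{t2}. If $\varphi_0\in C_c^\infty(\om)$ equals $1$ on $\supp\theta$, then $4\theta=(\theta+\varphi_0)^2-(\theta-\varphi_0)^2$. It is therefore enough to prove \eqref{ren} for $\theta=\varphi^2$. We keep the notation of Section \ref{sub:elliptic}, fix $0\le s<t\le T$, and write $\iint$ for $\int_s^t\int_{\R^3}$.

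Differentiating \eqref{v} in time and rearranging \eqref{xi}, we have
\begin{align*}
(\sigma+\ep A)\p_tv&=\p_t(\psi m^\ep)-(\p_t\sigma)v+\ep A\p_tz,\\
\sigma\beta'(v)+\ep Aw&=(\sigma+\ep A)\xi .
\end{align*}
Multiply the second equation by $\p_tv$ and use the symmetry of $\sigma+\ep A$. This gives
\begin{equation}\label{id0}
\begin{split}
\Big[\int\big(\sigma\beta(v)+\ep Aw\cdot v\big)\Big]_s^t
&=\iint\Big(\p_t\sigma\,\big(\beta(v)-\xi\cdot v\big)+\p_t(\psi m^\ep)\cdot\xi\Big)\\
&\quad+\ep\iint\big(A\p_tz\cdot\xi+A\p_tw\cdot v\big).
\end{split}
\end{equation}
The last term is $O(\ep^{3/4})$, by \eqref{z} and because $v$ and $\xi$ are bounded in $X$.

Introduce the vector-valued commutators
\begin{align*}
n(x)&=\int\eta_\ep(x-y)\rho(y)\big(u(y)-v(x)\big)\,dy,\\
R_j(x)&=\int\eta_\ep(x-y)\rho(y)\big(u_j(y)-v_j(x)\big)\big(u(y)-v(x)\big)\,dy .
\end{align*}
They satisfy
\begin{equation}\label{nR}
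\begin{gathered}
m^\ep=\rho^\ep v+n,\qquad (\rho u_ju)^\ep-m_j^\ep v=v_jn+R_j,\\
|n|\le\sqrt{\rho^\ep e},\qquad |R_j|\le e .
\end{gathered}
\end{equation}
In particular, by \eqref{sigma} and \eqref{v1},
\begin{equation}\label{n}
\psi|n|\le\sqrt\sigma\sqrt{\psi e},\qquad \|\psi n\|_2^2\le C\ep^{-1}\|\psi e\|_1\to0 .
\end{equation}
By \eqref{moll} and an integration by parts, the first integral on the right of \eqref{id0} equals
\begin{multline*}
\iint\Big(\p_t\psi\,\big(\rho^\ep\beta(v)+\xi\cdot n\big)+m_j^\ep\,\p_j\big(\psi(\beta(v)-\xi\cdot v)\big)\\
+(\rho u_ju)^\ep\cdot\p_j(\psi\xi)-F^\ep:\na(\psi\xi)\Big).
\end{multline*}
We expand the two middle terms, using \eqref{nR} and
\[
\p_j\big(\beta(v)-\xi\cdot v\big)=(\beta'(v)-\xi)\cdot\p_jv-v\cdot\p_j\xi .
\]
The coefficient of $\p_j\psi$ is
\[
\Theta_j=(\rho^\ep v_j+n_j)\beta(v)+(v_jn+R_j)\cdot\xi .
\]
We arrive at
\begin{equation}\label{id}
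\Big[\int\big(\sigma\beta(v)+\ep Aw\cdot v\big)\Big]_s^t=I_1+I_2+I_3+I_4+I_5+O(\ep^{3/4}),
\end{equation}
where
\begin{align*}
I_1&=\iint v_j\Big(\sigma(\beta'(v)-\xi)\cdot\p_jv+\psi n\cdot\p_j\xi\Big),\\
I_2&=\iint\psi\Big(n_j(\beta'(v)-\xi)\cdot\p_jv+R_j\cdot\p_j\xi\Big),\\
I_3&=\iint\varphi^2\Big(\p_t\chi\,\big(\rho^\ep\beta(v)+\xi\cdot n\big)+\na\chi\cdot\Theta\Big),\\
I_4&=\iint\chi\,\na(\varphi^2)\cdot\Theta,\qquad\qquad
I_5=-\iint F^\ep:\na(\psi\xi).
\end{align*}
We first let $\ep\to0$, then remove the cut-off at the boundary, and only then let $\beta$ approach the kinetic energy.

\subsection{Step 1: The limit $\ep\to0$}

\begin{lemma}\label{l:conv}
The convective terms satisfy $I_1\to0$ and $I_2\to0$.
\end{lemma}

\begin{proof}
Equations \eqref{v} and \eqref{xi} read $\psi n=\ep A(v-z)$ and $\sigma(\beta'(v)-\xi)=\ep A(\xi-w)$. Hence
\[
I_1=\ep\iint v_j\big(A\xi\cdot\p_jv+Av\cdot\p_j\xi\big)-\ep\iint v_j\big(Aw\cdot\p_jv+Az\cdot\p_j\xi\big).
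\]
By \eqref{z}, the second term is at most $C\ep^{3/4}\|v\|_2(\|\na v\|_2+\|\na\xi\|_2)$ in absolute value, and so it tends to zero. In the first term we use the identity
\[
A\xi\cdot\p_jv+Av\cdot\p_j\xi=\p_j\big(v\cdot\xi+\na v:\na\xi\big)-\p_i\big(\p_i\xi\cdot\p_jv+\p_iv\cdot\p_j\xi\big)
\]
and integrate by parts. This gives
\[
|I_1|\le C\ep\|\xi\|_\infty\|v\|_2\|\na v\|_2+C\iint\ep|\na\xi|\,|\na v|^2+o(1).
\]
The function $\ep|\na\xi|$ is bounded by \eqref{xi2}, and it tends to zero in $L^2$ by \eqref{xi1}. By \eqref{v1}, $|\na v|^2$ converges in $L^1$. Thus $I_1\to0$ by \eqref{DC}.

For $I_2$, estimates \eqref{xi2}, \eqref{nR}, \eqref{n} and \eqref{v1} give
\[
|I_2|\le C\|\psi n\|_2\|\na v\|_2+C\ep^{-1}\|\psi e\|_1\to0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:cut}
The terms produced by the weight and the cut-off satisfy
\[
I_3\to0,\qquad I_4\to\iint\rho\beta(u)\,u\cdot\na(\varphi^2).
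\]
\end{lemma}

\begin{proof}
The functions $\beta(v)$, $v\beta(v)$ and $\xi$ are bounded, and $|v|\le L+g$. Therefore
\[
\big|\rho^\ep\beta(v)+\xi\cdot n\big|+|\Theta|\le C\big(\rho^\ep+|n|+e+g|\xi||n|\big).
\]
By Lemma \ref{l:weight}, $\varphi^2|\na_{t,x}\chi|\le\kappa\psi\le\psi/\ep$. Together with \eqref{n}, this gives
\[
|I_3|\le C\|\kappa\|_2\big(\|\rho\|_2+\|\psi n\|_2\big)+\frac C\ep\|\psi e\|_1+\frac C\ep\|\sqrt\sigma\,g\,\xi\|_2\,\|\psi e\|_1^{1/2}.
\]
The three terms tend to zero by \eqref{weight}, \eqref{v1} and \eqref{xi3}.

For $I_4$ we use $e\le2(\rho|u|^2)^\ep+2\rho^\ep|v|^2$ and \eqref{nR} to get
\begin{align*}
|\Theta-\rho^\ep v\beta(v)|&\le C\big((1+|v|)|n|+e\big)\\
&\le C\sqrt e\,\Big(\rho^\ep(1+|v|^2)+(\rho|u|^2)^\ep\Big)^{1/2}.
\end{align*}
Since $|\na(\varphi^2)|\le C|\varphi|$, and $\chi\rho^\ep\le C/\ep$ on $K$, it follows that
\[
\iint\chi|\na(\varphi^2)|\,|\Theta-\rho^\ep v\beta(v)|\le C\|\psi e\|_1^{1/2}\,\ep^{-1/2}\to0 .
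\]
Finally, $\chi\rho^\ep\to\rho$ and $v\beta(v)\to u\beta(u)$ in $L^2$, which identifies the limit of $I_4$.
\end{proof}

\begin{lemma}\label{l:stress}
With a constant $C_\varphi$ that depends only on $\varphi$, the stress term satisfies
\[
\limsup_{\ep\to0}\Big|I_5+\iint F:\na\big(\varphi^2\beta'(u)\big)\Big|\le C_\varphi\|F\|_2\,\|w-\beta'(u)\|_X .
\]
\end{lemma}

\begin{proof}
Write
\[
I_5=-\iint\chi F^\ep:\na(\varphi^2\xi)-\iint\varphi^2F^\ep:(\xi\otimes\na\chi).
\]
The second integral is bounded by $C\|F\|_2\|\kappa\|_2$, which tends to zero. In the first, $\chi F^\ep\to F$ in $L^2$ and $\xi$ is bounded in $X$. Hence $I_5=-\iint F:\na(\varphi^2\xi)+o(1)$, and \eqref{xi1} finishes the proof.
\end{proof}

By \eqref{v2}, the left-hand side of \eqref{id} tends to $[\int\varphi^2\rho\beta(u)]_s^t$. Lemmas \ref{l:conv}--\ref{l:stress} thus show that the two sides of \eqref{ren}, with $\theta=\varphi^2$, differ by at most $C_\varphi\|F\|_2\|w-\beta'(u)\|_X$. Neither side depends on $w$, and the admissible fields $w$ are dense in $X$. This proves \eqref{ren}.

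\subsection{Step 2: Removing the boundary cut-off}

From now on $\om$ is Lipschitz. By mollification of $\theta$, identities \eqref{ren} and \eqref{DL} hold for Lipschitz $\theta$ with compact support in $\om$. We take
\[
\theta_\delta=\min\{1,(d/\delta-1)_+\},\qquad |\na\theta_\delta|\le\frac2d\,\one_{\{d\le2\delta\}} .
\]
By Lemma \ref{l:hardy}, $|u|/d\in L^2(Q)$, and so
\begin{equation}\label{hardy}
\big\||u|\,|\na\theta_\delta|\big\|_{L^2(Q)}\to0\quad\text{as }\delta\to0 .
\end{equation}
Since $\beta$ is bounded and $|\beta'(u)|\le C|u|$, the integrands in \eqref{ren} that contain $\na\theta_\delta$ are bounded by $C(\rho+|F|)|u||\na\theta_\delta|$. They tend to zero in $L^1(Q)$ by \eqref{hardy}. Dominated convergence in the other terms gives
\begin{equation}\label{globalbeta}
\Big[\int_\om\rho\beta(u)\Big]_s^t=-\int_s^t\!\!\int_\om F:\big(\beta''(u)\na u\big).
\end{equation}

\subsection{Step 3: The energy balance}

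Choose $\vartheta\in C_c^\infty(\R^3)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on the unit ball. Set $\beta_k(y)=\frac12|y|^2\vartheta(y/k)$. Then $\beta_k(y)=\frac12|y|^2$ for $|y|\le k$, and
\begin{equation}\label{betak}
0\le\beta_k(y)\le\tfrac12|y|^2,\qquad |\beta_k'(y)|\le C|y|,\qquad |\beta_k''(y)|\le C
\end{equation}
uniformly in $k$. Taking $\beta=\beta_k$ in \eqref{globalbeta} and letting $k\to\infty$, we obtain \eqref{kin} by dominated convergence. Theorem \ref{t2} is proved.

\medskip

Now let $(\rho,u)$ be as in Theorem \ref{t1}. By \eqref{hyp}, Theorem \ref{t2} applies with $F=\mathbb S-\rho^\ga I\in L^2(Q)$. Thus
\begin{equation}\label{K}
\Big[\frac12\int_\om\rho|u|^2\Big]_s^t=-\int_s^t\!\!\int_\om\mathbb S:\na u+\int_s^t\!\!\int_\om\rho^\ga\dv u .
\end{equation}
Next apply Lemma \ref{l:DL} with $a=\ga$, $b(r)=r^\ga/(\ga-1)$ and $\theta=\theta_\delta$. Since $\rho^\ga\in L^2(Q)$, \eqref{hardy} allows us to let $\delta\to0$, and we get
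\begin{equation}\label{Pi}
\Big[\int_\om\frac{\rho^\ga}{\ga-1}\Big]_s^t=-\int_s^t\!\!\int_\om\rho^\ga\dv u .
\end{equation}
The weak formulation gives $\rho(0)=\rho_0$ and $m(0)=\rho_0u_0$. Hence the sum of \eqref{K} and \eqref{Pi}, with $s=0$, is \eqref{energy}.

We turn to \eqref{cont}. By \eqref{K} and \eqref{Pi}, the norms $\|\rho(t)\|_{L^\ga}$ and $\|U(t)\|_{L^2}$, where $U=\sqrt\rho\,u$, are continuous on $[0,T]$. Weak continuity and uniform convexity give $\rho\in C([0,T];L^\ga)$, and therefore $\sqrt\rho\in C([0,T];L^2)$. Let $t_k\to t$, and let $\bar U$ be a weak limit point of $U(t_k)$ in $L^2$. Passing to the limit in $m(t_k)=\sqrt{\rho(t_k)}\,U(t_k)$ shows that $\bar U=U(t)$ on $\{\rho(t)>0\}$. Since $U(t)$ vanishes elsewhere, $\int U(t_k)\cdot U(t)\to\|U(t)\|_{L^2}^2$. With the convergence of the norms, this gives $U(t_k)\to U(t)$ in $L^2$.

Finally, suppose that $\rho\in L^4(Q)$. Then
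\[
\int\rho|u|^3\le\Big(\int\rho|u|^2\Big)^{3/5}\Big(\int\rho^4\Big)^{1/10}\big(\|u\|_{L^6}^2\big)^{9/10}
\]
is integrable in time. By \eqref{betak} we may therefore take $\beta=\beta_k$ in \eqref{ren} and let $k\to\infty$ with $\theta$ fixed. Adding \eqref{DL} with $b(r)=r^\ga/(\ga-1)$ yields
\[
\Big[\int_\om\theta\mathcal H\Big]_s^t=\int_s^t\!\!\int_\om\Big(\big((\mathcal H+P)u-\mathbb S^{\mathsf T}u\big)\cdot\na\theta-\theta\,\mathbb S:\na u\Big)
\]
for all $s<t$ and all $\theta\in C_c^\infty(\om)$. This implies \eqref{local} and completes the proof of Theorem \ref{t1}. \qed

\appendix

\section{Application to incompressible fluids of variable density}

Theorem \ref{t2} also applies to the system
\begin{equation}\label{INS}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\qquad \dv u=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)+\na P=\dv\big(2\mu(\rho)\mathbb Du\big).
\end{aligned}\right.
\end{equation}
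Here $\mathbb Du$ is the symmetric part of $\na u$, the viscosity $\mu$ is a positive continuous function on $[0,\infty)$, and the pressure $P$ is an unknown.

\begin{theorem}\label{t3}
Let $\om\subset\R^3$ be a bounded Lipschitz domain. Let $(\rho,u,P)$ solve \eqref{INS}, with the initial data in \eqref{data}, in $\mathcal D'([0,T)\times\om)$. Suppose that
\[
0\le\rho\in L^\infty(Q),\quad \sqrt\rho\,u\in L^\infty(0,T;L^2(\om)),\quad u\in L^2(0,T;H^1_0(\om)),
\]
and that $P\in L^2(Q)$. Then for every $t\in[0,T]$,
\[
\frac12\int_\om(\rho|u|^2)(t)+\int_0^t\!\!\int_\om2\mu(\rho)|\mathbb Du|^2=\frac12\int_\om\rho_0|u_0|^2 .
\]
\end{theorem}

\begin{proof}
The stress $F=2\mu(\rho)\mathbb Du-PI$ belongs to $L^2(Q)$. Since $\dv u=0$, we have $F:\na u=2\mu(\rho)|\mathbb Du|^2$. Apply \eqref{kin} with $s=0$.
\end{proof}

\begin{remark}
For $\rho\equiv1$ this is the criterion of Kukavica \cite{Kukavica}, stated in a domain with walls. The appendix of \cite{CLWX} treats that case under Shinbrot's condition and an $L^2$ bound on the trace of the pressure, from which $P\in L^2(Q)$ is deduced. Theorem \ref{t3} uses only the latter property, and it allows discontinuous densities and vacuum.
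\end{remark}

\end{document}
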